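\documentclass[11pt]{amsart}
\usepackage{fullpage,amssymb,amsmath}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\Fq}{\mathfrak{q}}
\newcommand{\FP}{\mathfrak{P}}
\newcommand{\rhobar}{\overline{\rho}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Jac}{Jac}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}

\begin{document}

\title{The equation $x^7+y^7=3z^n$ without machine computation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Billerey, Chen, Dieulefait and Freitas showed that $x^7+y^7=3z^n$ has no non-trivial primitive solution for any $n\ge2$. Each of their three proofs computes Hilbert newforms by machine and eliminates them one at a time. We give a proof that can be checked by hand. It uses no table of newforms. The elimination is replaced by three small dimension counts and one linear system in eleven unknowns.
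\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the case $r=7$, $d=3$ of the generalized Fermat equation
\begin{equation}\label{E:rrp}
x^r+y^r=dz^p .
\end{equation}
Freitas~\cite{F} attached Frey curves over totally real fields to~\eqref{E:rrp}, and used them to settle this case for large primes~$p$. The cases $r=5,13$ with $d=3$ were then solved for every exponent in~\cite{multi,BCDDF}. Finally Billerey, Chen, Dieulefait and Freitas proved the theorem below~\cite{II}. An integer solution $(a,b,c)$ is called \emph{primitive} when $\gcd(a,b,c)=1$, and \emph{non-trivial} when $abc\ne0$.

\begin{theorem}\label{T:main}
Let $n\ge2$ be an integer. The equation
\begin{equation}\label{E:main}
x^7+y^7=3z^n
\end{equation}
has no non-trivial primitive solution.
\end{theorem}

The only proofs we know of are the three in~\cite{II}, and all depend on \texttt{Magma}. The first uses one Frey curve over $K=\Q(\zeta_7)^+$ and four spaces of Hilbert newforms, the largest of dimension~$818$. The fastest uses two Frey curves $E$, $F$ and Kraus' hyperelliptic curve, whose theory is developed in~\cite{I}. It computes two classical spaces and three Hilbert spaces, one of which has $47$ newforms. Each form is compared with the Frey varieties at several auxiliary primes, and the small exponents that survive are treated separately.

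We keep $E$ and $F$, and remove these computations by three changes.
\begin{enumerate}
\item When $7\mid a+b$ and $ab$ is even, we use an abelian threefold with \emph{good} reduction at~$2$. The level loses its factor at~$2$, and only two newforms remain. Both come from elliptic curves over~$\Q$.
\item When $7\nmid a+b$, we fix the whole local representation at~$2$ and use the ramified prime above~$7$ as auxiliary prime. The trace of the Frey curve there is independent of the solution, and the Hecke operator is a sum of eight explicit quaternions.
\item When $7\mid a+b$ and $ab$ is odd, the possible newforms make up one orbit of $\Gal(K/\Q)$. An Eisenstein congruence and the Ramanujan bound then suffice, and no eigenvalue is computed.
\end{enumerate}
In exchange we use the Jacquet--Langlands correspondence explicitly, and a modularity theorem of Skinner and Wiles. No result of~\cite{I} or~\cite{II} is used.

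Several ingredients come from earlier work. The curves $E$ and $F$ are due to Kraus~\cite{K} and Freitas~\cite{F}. The division into cases, the use of twists to lower the conductor, and the role of the Eisenstein prime~$13$ are from~\cite{II}. The mass argument giving the congruence is that of Martin~\cite{Martin}. Our threefold is a Frey variety of Darmon's even type~\cite{Darmon}. These are studied as hypergeometric motives in~\cite{GP}, where their modularity is proved when $r\mid z$. Using one curve to force a prime to divide $a+b$, and a second to contradict the Ramanujan bound, is the strategy of~\cite{F2} for large~$p$. Transferring local types across a congruence is a familiar device (see for instance \cite[\S4]{Leg}), and describing quaternionic forms as functions on projective lines is Demb\'el\'e's method~\cite{DV}.

\medskip
\noindent\textbf{Computations.} Every calculation is in the text. Some of the published theorems quoted in Section~\ref{S:rks} were themselves proved with computer help; \cite{II} relies on the same or similar results.

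\section{Notation and remarks}\label{S:rks}

Let $\zeta$ be a primitive $7$th root of unity. Put $\omega_i=\zeta^i+\zeta^{-i}$ and $\pi_i=2-\omega_i$ for $i=1,2,3$. Then $\omega=\omega_1$ is a root of $X^3+X^2-2X-1$, so $\omega$ and $\omega\pm1$ are units of $K=\Q(\omega)$. We have
\begin{equation}\label{E:pi}
\omega_1\omega_2\omega_3=1,\qquad \pi_1\pi_2\pi_3=7,\qquad \pi_2=\omega_3^2\pi_1,\qquad \pi_3=\omega^2\pi_2 .
\end{equation}
The field $K$ has narrow class number~$1$, and $13$ splits in it. The ideals $\Fq_2=(2)$, $\Fq_3=(3)$ and $\Fq_7=(\pi_i)$ are prime. We write $K_2$ for the completion at $\Fq_2$.

\subsection{The solutions}
It is enough to prove Theorem~\ref{T:main} for prime~$n$. In a non-trivial primitive solution, $a$, $b$ and $3c$ are pairwise coprime. There is no such solution for $n=2$ by \cite[Theorem~1.1]{BS}, or for $n=3$ by \cite[Theorem~1.5]{BVY}. For $n=7$, the usual Frey curve of $a^7+b^7=3c^7$ is semistable and has irreducible $7$-torsion \cite[\S4]{Serre}. Ribet's theorem then gives a classical cusp form of weight~$2$ and level dividing~$6$, and there is none.

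\emph{From now on $(a,b,c)$ is a non-trivial primitive solution of~\eqref{E:main} with $n=p$ prime, $p\ge5$, $p\ne7$.} We have
\[
3c^p=(a+b)f_1f_2f_3,\qquad f_i=a^2+\omega_iab+b^2=(a+b)^2-\pi_iab .
\]
The four factors are pairwise coprime away from $\Fq_7$, so their valuations at any $\Fq\nmid21$ are multiples of~$p$. If a prime $q\ne7$ divides $f_1f_2f_3$, then $-a/b$ has order~$7$ modulo~$q$. Hence the $f_i$ are prime to $2\cdot3\cdot13$. It follows that $v_3(a+b)\equiv1\pmod p$, and that $32\mid a+b$ if $ab$ is odd.

If $7\nmid a+b$, then $f_i\equiv(a+b)^2\not\equiv0\pmod{\Fq_7}$. If $7\mid a+b$, then $f_i/\pi_i\equiv a^2\pmod{\Fq_7}$, and so $v_7(a+b)\equiv-1\pmod p$.

\subsection{Results quoted}
A \emph{newform} is a Hilbert newform over $K$ of parallel weight~$2$ and trivial character. Fix a prime $\FP\mid p$ of $\overline\Q$. Let $\rhobar_g$ be the semisimple representation of $G_K$ attached to a newform $g$ modulo~$\FP$, and $\chi_p$ the mod~$p$ cyclotomic character. \emph{Finite at $\Fq$} means unramified if $\Fq\nmid p$, and finite flat if $\Fq\mid p$. At a multiplicative prime, the $p$-torsion of an elliptic curve is finite exactly when $p$ divides the valuation of the minimal discriminant.

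We use local--global compatibility~\cite{Carayol}, the bound $|a_\Fq(g)|\le2\sqrt{N(\Fq)}$~\cite{Blasius}, and the following theorems.
\begin{itemize}
\item[(M)] Elliptic curves over $K$ are modular~\cite{DNS}.
\item[(L)] Let $h$ be a newform with $\rhobar_h$ irreducible. Let $S$ be a set of primes which divide its level exactly once and at which $\rhobar_h$ is finite. Suppose the prime-to-$S$ part $\mathfrak n$ of the level is prime to~$p$. Then $\rhobar_h\simeq\rhobar_g$ for a newform $g$ of level dividing~$\mathfrak n$ (\cite{Fuj,Jarvis,Raj}, combined as in the proof of \cite[Theorem~7]{FS}).
\item[(SW)] Let $\rho:G_K\to\GL_2(\overline\Q_7)$ be continuous, irreducible and unramified almost everywhere, with cyclotomic determinant and $\rhobar^{\,\mathrm{ss}}=1\oplus\chi_7$. If its restriction to the decomposition group at $\Fq_7$ has an unramified quotient of dimension~$1$, then $\rho$ comes from a newform (a case of \cite[Theorem~A]{SW}).
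\item[(T)] No elliptic curve over $K$ has a subgroup $\Z/2\Z\times\Z/2p\Z$ of $K$-rational points. For $p\ge11$ this holds over every cubic field \cite[Theorem~A]{cubic}. For $p=5$ it holds because $X_0(20)(K)$ consists of cusps \cite[proof of Lemma~10.4]{AS}.
\end{itemize}

\subsection{Three lemmas}
The first is the unit argument of Serre and Kraus; compare \cite[\S2]{AS}.

\begin{lemma}\label{L:red}
Let $\rhobar:G_K\to\GL_2(\overline\F_p)$ have determinant $\chi_p$, be finite at the primes above~$p$, and be unipotent on inertia at all other primes. If $\rhobar$ is reducible, then $\rhobar^{\,\mathrm{ss}}=1\oplus\chi_p$.
\end{lemma}
\begin{proof}
Both constituents are unramified outside~$p$. By Raynaud~\cite{Raynaud} and class field theory, each is given on the local units at~$p$ by $x\mapsto\prod_{\sigma\in\Sigma}\sigma(x)^{-1}$, for a subset $\Sigma$ of the three homomorphisms $\calO_K\to\overline\F_p$. The two subsets are complementary, so one has $|\Sigma|\le1$. Reciprocity for the totally positive unit $\omega^2$ gives $\prod_{\sigma\in\Sigma}\sigma(\omega^2)=1$. Since $\omega^2-1$ is a unit, $\Sigma$ is empty. This constituent is unramified at every finite place, hence trivial.
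\end{proof}

\begin{lemma}\label{L:three}
Let $g$ be a newform whose level has exponent~$3$ at~$\Fq_2$. Then $\rhobar_g$ is irreducible. If a newform $g'$ has exponent at most~$3$ at $\Fq_2$, and $\rhobar_{g'}\simeq\rhobar_g$ on $G_{K_2}$, then $g$ and $g'$ have the same local component at~$\Fq_2$.
\end{lemma}
\begin{proof}
Let $\tau$ be the Weil--Deligne representation of $g$ at $\Fq_2$, normalized to have determinant~$1$. A reducible one has conductor exponent $1$ or even. So $\tau$ is irreducible, with finite image.

Suppose $\tau$ is induced from a character $\eta$ of a quadratic extension $M/K_2$. As the exponent is odd, $M$ is ramified. Its discriminant has exponent at least~$2$, so $\eta$ is tame. But $\bar x/x$ is a principal unit for every $x\in M^\times$. Thus $\eta$ is invariant under conjugation and $\tau$ is reducible, which is false.

The image of $\tau$ is therefore primitive and solvable, of order $24$ or~$48$. This is prime to~$p$, so $\tau$ keeps its irreducibility and its conductor modulo~$\FP$. Then $g'$ also has exponent~$3$, and the same applies to its representation~$\tau'$. The image of $\tau\oplus\tau'$ has order prime to~$p$ and the reductions agree, so $\tau\simeq\tau'$.
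\end{proof}

\begin{lemma}\label{L:Tate}
Let $h=x^3+\alpha_2x^2+2\alpha_1x+\alpha_0\in\calO_{K_2}[x]$ have unit discriminant. If $\alpha_0$ is a square modulo~$4$ and $\alpha_0\alpha_2-\alpha_1^2$ is a unit, then $y^2=h(x)$ has conductor exponent~$3$.
\end{lemma}
\begin{proof}
After translating $y$, the coefficients $a_3,a_4,b_2$ are even and $4\mid a_6$, while $b_8=4(\alpha_0\alpha_2-\alpha_1^2)$. Tate's algorithm gives type III, so the exponent is $v(\Delta)-1=3$.
\end{proof}

\section{Four small spaces of Hilbert newforms}\label{S:forms}

Nothing in this section depends on $(a,b,c)$.

\subsection{Levels dividing $\Fq_3\Fq_7$}

\begin{proposition}\label{P:37}
A newform $g$ of level dividing $\Fq_3\Fq_7$ has $a_{\Fq_2}(g)\in\{5,-4\}$.
\end{proposition}
\begin{proof}
The dimension of the cusp forms of level $\Fq_3\Fq_7$ is the genus of the Shimura curve of that level for the $(2,3,7)$ triangle group~\cite{Elkies,DV}. This curve covers $\PP^1$ with fibre $\PP^1(\F_{27})\times\PP^1(\F_7)$, which has $224$ points. The generators of orders $2,3,7$ fix $0,2,0$ points. Hence the Euler characteristic is $112+76+32-224=-4$, and the dimension is~$3$.

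The curve $y^2+xy=x^3+x$ has $(c_4,\Delta)=(-47,-63)$, so its conductor over $K$ is $\Fq_3\Fq_7$. The curve $y^2+y=x^3-x^2-2x-1$ has $(c_4,\Delta)=(112,-147)$. For its twist by $-7$ these invariants have valuations $(9,24)$ at $\Fq_7$, so the twist has conductor $\Fq_3$ over $K$ and contributes two oldforms. These forms fill the space.

The two curves have $4$ and $1$ points over $\F_2$, and $-7$ is a square in $\Q_2$. So $a_2=-1$ or $2$, and $a_{\Fq_2}=a_2^3-6a_2$ is $5$ or $-4$.
\end{proof}

\subsection{The Hurwitz order over $K$}
Take a maximal order in a totally definite quaternion algebra over $K$ of discriminant~$\mathfrak D$. Since $\zeta_K(-1)=-1/21$, Eichler's mass formula \cite[Chapter~26]{Voight} reads
\begin{equation}\label{E:mass}
\sum_I\frac1{w_I}=\frac1{84}\prod_{\Fq\mid\mathfrak D}(N(\Fq)-1).
\end{equation}
Here $I$ runs over the right ideal classes, and $w_I$ counts the units of the left order of $I$ modulo $\calO_K^\times$.

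Let $B=(-1,-1)_K$, which has discriminant $\Fq_2$. Let $\calO$ be the maximal order spanned over $\calO_K$ by the Hurwitz quaternions. Its unit group modulo scalars contains $A_4$, and equals $A_4$ because $\sqrt2,\sqrt5\notin K$. The mass is $1/12$, so there is one ideal class. Put
\[
\theta=\tfrac12(-1+i+j+k),\qquad \nu=j-k,\qquad t=\omega-\theta .
\]
Then $\theta^3=1$ and $\nu^2=-2$. The element $t$ has reduced norm $\omega^2+\omega+1=\pi_3$. In $B^\times/K^\times$, conjugation by $\nu$ inverts $\theta$ and~$t$, and $\calO^\times$ and $\nu$ generate a group $\Gamma\simeq S_4$.

Write $B_2$ and $\calO_2$ for the completions at $\Fq_2$, and let $U=B_2^\times/K_2^\times\times\prod_{\Fq\nmid2}\PGL_2(\calO_{K_\Fq})$. As there is one ideal class, the weight~$2$ automorphic forms on $B^\times/K^\times$ of level $U'\subset U$ are the $\Gamma$-invariant functions on $U/U'$.

By the Jacquet--Langlands correspondence, each newform that is special or supercuspidal at $\Fq_2$ gives an automorphic representation of $B^\times/K^\times$. It has multiplicity one and the same components away from~$\Fq_2$. Apart from the constants, everything arises in this way. The Steinberg representation, for which $a_{\Fq_2}=1$, corresponds to the trivial representation of $B_2^\times$. Conductor exponent~$3$ corresponds to being trivial on $1+2\calO_2$ but not on $1+\nu\calO_2$ \cite[\S56]{BH}.

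We now describe our quaternions at $\Fq_7$, $\Fq_3$ and $\Fq_2$.

\smallskip\noindent\emph{At $\Fq_7$.}
The $\Gamma$-conjugates of $\theta$ are the eight elements $\theta'=\frac12(-1\pm i\pm j\pm k)$. Modulo $\Fq_7$ they are distinct and have eigenvalues $2$ and~$4$. Their eigenlines for the eigenvalue~$2$ are distinct, since otherwise a quotient of two of them would have order divisible by~$7$. So $\Gamma$ is transitive on $\PP^1(\F_7)$, and the line $\ell_0$ belonging to $\theta$ has stabilizer~$\langle\theta\rangle$. These lines are the kernels of the elements $\omega-\theta'$, which therefore generate the eight left ideals of norm~$\Fq_7$. At any level prime to $\Fq_7$, the Hecke operator $T=T_{\Fq_7}$ is thus
\begin{equation}\label{E:T}
T\phi(x)=\sum_{\gamma\in\langle\theta\rangle\backslash\Gamma}\phi(t\gamma x).
\end{equation}

\noindent\emph{At $\Fq_3$.}
The group $\Gamma$ acts on $\PP^1(\F_{27})$ as $\PGL_2(\F_3)$. Choose a coordinate $z$ over $\F_3$ for which $\theta=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $\nu z=-z$. Let $\kappa\in\Gamma$ be the element $z\mapsto1/z$. Then $tz=z-\beta$, where $\beta=1/(\omega-1)$ satisfies $\beta^3=\beta+1$.

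\smallskip\noindent\emph{At $\Fq_2$.}
We have $\calO_2=R\oplus R\nu$, where $R=\calO_{K_2}[\theta]$ has residue field $\F_{64}$. Write $\bar\xi=\xi^8$ for $\xi\in\F_{64}$. The group $G=B_2^\times/K_2^\times(1+2\calO_2)$ is the group of maps
\[
\xi\mapsto\lambda\xi+\mu,\qquad \xi\mapsto\lambda\bar\xi+\mu\qquad(\lambda^9=1,\ \mu\in\F_{64}).
\]
Indeed, let $1+\mu\nu$ act as translation by $\mu$, let $x\in R^\times$ act as multiplication by $x/\bar x$, and let $\nu$ act as $\xi\mapsto\bar\xi$. Then $t$ is multiplication by some $u$. From $(\omega+\theta)^3\equiv\theta^2(\omega^2+\omega)\pmod2$ we get $u^3=\theta$ in $\F_{64}$. So $u$ has order~$9$, and $\theta$ acts as $u^{-3}$. The group $\Gamma$ consists of the maps defined over $\F_4$. Its actions on $\F_4$ and $\PP^1(\F_3)$ are isomorphic, and the fixed points of $\theta$ and $\nu$ show that $\xi=0,1$ match $z=\infty,0$. This determines~$\kappa$.

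\smallskip
Altogether, a point $(\xi,z)\in\F_{64}\times\PP^1(\F_{27})$ has the following images:
\begin{equation}\label{E:action}
\theta:(u^{-3}\xi,\,z+1),\qquad \nu:(\bar\xi,\,-z),\qquad \kappa:(\bar\xi+1,\,1/z),\qquad t:(u\xi,\,z-\beta).
\end{equation}

\subsection{Level $\Fq_2\Fq_3\Fq_7$}
Let $\calN$ be the set of newforms of this level with $a_{\Fq_2}=a_{\Fq_7}=1$.

\begin{proposition}\label{P:237}
Let $g\in\calN$. If $p=13$, then $\rhobar_g$ is reducible. In all cases
\[
42-\sum_{\Fq\mid13}a_\Fq(g)\in\{26,39,52\}.
\]
\end{proposition}
\begin{proof}
The group $\Gal(K/\Q)$ acts on $\calN$ by $a_\Fq(g^\sigma)=a_{\sigma\Fq}(g)$. We first show that there is at most one orbit.

Each $g\in\calN$ gives a real $\Gamma$-invariant function $\Phi_g$ on $\PP^1(\F_7)\times\PP^1(\F_{27})$, unique up to scaling, and these functions are linearly independent. Let $\Phi$ be in their span. Being Steinberg at $\Fq_7$, it satisfies $\sum_\ell\Phi(\ell,z)=0$ and has Atkin--Lehner eigenvalue $-1$ there. Modulo $\Fq_7$, the element $\nu t$ has kernel and image~$\ell_0$, so it is an Atkin--Lehner element. Hence $\phi(z)=\Phi(\ell_0,z)$, which determines $\Phi$, satisfies
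\[
\phi(z+1)=\phi(z),\qquad \phi(\beta-z)=-\phi(z),\qquad 2\phi(\infty)+6\phi(0)=0 .
\]
So $\phi$ vanishes at $\infty,0,\pm\beta$, and is determined by its values on the three cosets $\beta^2+k\beta+\F_3$.

A generator $\sigma$ of $\Gal(K/\Q)$ acts on $B$, and hence on these functions. It acts trivially on $\PP^1(\F_7)$ and by $z\mapsto z^3$ on $\PP^1(\F_{27})$. This permutes the three cosets cyclically, so the invariant functions span at most a line. Each orbit in $\calN$ gives an invariant function $(1+\sigma+\sigma^2)\Phi_g$. It is non-zero, because an element of order~$3$ that preserves a real line fixes it. So there is at most one orbit.

Therefore $s=\sum_{\Fq\mid13}a_\Fq(g)$ is the same for all $g\in\calN$. As $\calN$ is stable under conjugation of coefficients, $s\in\Z$.

Now take the definite algebra of discriminant $\Fq_2\Fq_3\Fq_7$. Its mass~\eqref{E:mass} is $7\cdot26\cdot6/84=13$. For any ideal class~$I$, the function $1-13w_I\mathbf 1_I$ is orthogonal to the constants. Average it over the group generated by the three Atkin--Lehner involutions. The result is a cusp form congruent to $1$ modulo~$13$, with trivial local components at $\Fq_2,\Fq_3,\Fq_7$. By the Deligne--Serre lemma, given a prime above~$13$, some member of $\calN$ has $a_\Fq\equiv N(\Fq)+1$ modulo that prime for all $\Fq\nmid42$. Since there is one orbit, every member does. This proves the first claim, and shows that $13\mid42-s$. The second claim follows from $|s|\le6\sqrt{13}<22$.
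\end{proof}

\subsection{Levels $\Fq_2^3$ and $\Fq_2^3\Fq_3$}
Let $\psi$ be one of the seven non-trivial characters of $\F_{64}$ with $\psi(\bar\xi)=\psi(\xi)$. For $m\in\Z/9\Z$ put $\psi_m(\xi)=\psi(u^m\xi)$ and $s_m=\psi(u^m)=\pm1$. Then
\[
s_{-m}=s_m,\qquad s_ms_{m+3}s_{m+6}=1 .
\]
So $s_0=1$, and the seven $\psi$ correspond to the seven choices of signs $s_1,s_2,s_3,s_4$, not all~$+1$, with $s_1s_2s_4=1$.

Let $V_\psi$ be the span of the nine functions $\psi_m$. By Clifford theory, the irreducible representations of $G$ that are non-trivial on translations are the $V_\psi$ and the $V_\psi\otimes\mathrm{sgn}$. Here $\mathrm{sgn}$ is $-1$ on the maps involving~$\bar\xi$. All are self-dual.

\begin{proposition}\label{P:8}
There are five newforms of level $\Fq_2^3$, with $a_{\Fq_7}=0,0,0,4,-4$. The first three correspond at $\Fq_2$ to the three $V_\psi$ with $s_3=1$.
\end{proposition}
\begin{proof}
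We count $\Gamma$-invariant vectors. Put $v_m=\psi_m+\psi_{m+3}+\psi_{m+6}$. The vectors fixed by $\theta$ and by the translations in $\F_4$ are spanned by those $v_m$ with $s_m=s_{m+3}=s_{m+6}=1$. If $s_3=1$, we obtain $v_0\in V_\psi$. If $s_1=s_2=s_4=1$, we obtain $v_1+v_2\in V_\psi$ and $v_1-v_2\in V_\psi\otimes\mathrm{sgn}$. There are no others. By~\eqref{E:T}, the eigenvalue of $T$ on such a vector $v$ is $8\langle v\circ t,v\rangle/\langle v,v\rangle$. Since $v_m\circ t=v_{m+1}$, it is $0$, $4$ and $-4$ respectively.
\end{proof}

\begin{proposition}\label{P:24}
Let $g_0$ be a newform of level $\Fq_2^3$ with rational eigenvalues and $a_{\Fq_7}(g_0)=0$. Let $g$ be a newform of level dividing $\Fq_2^3\Fq_3$, with the same local component at~$\Fq_2$. If $a_{\Fq_7}(g)\equiv0\pmod\FP$, then $\rhobar_g\simeq\rhobar_{g_0}$.
\end{proposition}
\begin{proof}
Let $V_\psi$ correspond to $g_0$. Both forms occur in the space of $\Gamma$-invariant functions $\phi$ on $\F_{64}\times\PP^1(\F_{27})$ with $\phi(\cdot,z)\in V_\psi$ for all~$z$. The oldforms of $g_0$ span a plane in it. The integral functions in this plane reduce modulo $\FP$ to a plane killed by~$T$. We show that the kernel of $T$ modulo~$\FP$ has dimension at most~$2$. The reduction of an eigenvector for $g$ then lies in that plane, which proves the proposition.

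Exactly one of $s_1,s_2,s_4$ is $+1$. Replacing $t$ by $\theta^{-1}t$ preserves \eqref{E:T} and~\eqref{E:action}, with $(u,\beta)$ replaced by $(u^4,\beta+1)$. So we may assume $s_1=1$, that is,
\[
(s_0,\dots,s_8)=(+,+,-,+,-,-,+,-,+).
\]
The group $\Gamma$ has two orbits on $\PP^1(\F_{27})$. The point $\infty$ has stabilizer $\langle\theta,\nu\rangle$, and $\beta$ has trivial stabilizer. So $\phi$ is determined by
\[
\phi_0(\xi)=\phi(\xi,\infty)=\sum_m y_m\psi_m(\xi),\qquad
\phi_1(\xi)=\phi(u^5\xi,\beta)=\sum_m s_{m+3}\,x_m\psi_m(\xi),
\]
where $y_m=y_{m+3}=y_{-m}$. The unknowns are $x_0,\dots,x_8,y_0,y_1$.

\smallskip\noindent\emph{The equations.}
Since $\nu$ inverts $t$, the sum~\eqref{E:T} consists of the terms $\phi(t^{\pm1}\gamma x)$ for $\gamma=1,\kappa,\kappa\theta,\kappa\theta^2$. For $e\in\{1,4,7\}\subset\Z/9\Z$ put $L_e(\xi)=u^e(\xi+1+u^{e+3})$. From \eqref{E:action} and $1/(\beta+k)=(\beta+k)^2-1$ we get
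\[
\theta^{1-k}t\kappa\theta^k(u^5\xi,\beta)=\kappa\theta^{k+1}\bigl(u^5L_{3k+4}^{-1}(\xi),\beta\bigr).
\]
Hence $T\phi=0$, evaluated at $(u^5\xi,\beta)$ and at $(\xi,\infty)$, says that
\begin{gather*}
\phi_0(\xi+u^3)+\phi_1(\bar\xi)+\sum_{e}\bigl(\phi_1(L_e\xi)+\phi_1(L_e^{-1}\xi)\bigr)=0,\\
\phi_0(u\xi)+\phi_0(u^{-1}\xi)+\sum_{k=0}^2\bigl(\phi_1(u^{3k}\xi+u^3)+\phi_1(u^{3k}\bar\xi+u^3)\bigr)=0 .
\end{gather*}
We have $\psi_m(\bar\xi)=\psi_{-m}(\xi)$ and $\psi_m\circ L_e=s_{m+e}s_{m+2e+3}\,\psi_{m+e}$. So the first equation is $Nx+y=0$. The matrix $N$ is obtained by placing $s_{m+3}s_{m+e+6}s_{m+2e+3}$ at $(m,m+e)$ and $(m+e,m)$, and adding $s_m$ at $(m,-m)$. With rows and columns numbered $0,\dots,8$,
\[
N=\left(\begin{array}{rrrrrrrrr}
1&1&-1&0&-1&-1&0&-1&1\\
1&0&-1&1&0&1&-1&0&2\\
-1&-1&0&1&-1&0&1&0&0\\
0&1&1&0&1&-1&1&1&-1\\
-1&0&-1&1&0&0&-1&0&1\\
-1&1&0&-1&0&0&1&-1&0\\
0&-1&1&1&-1&1&0&1&1\\
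-1&0&0&1&0&-1&1&0&-1\\
1&2&0&-1&1&0&1&-1&0
\end{array}\right).
\]
The second equation gives
\begin{equation}\label{E:y}
y_1+x_0+x_3+x_6=0,\qquad y_0+y_1+x_1+x_2+x_4+x_5+x_7+x_8=0 .
\end{equation}

\noindent\emph{The solutions.}
The system is unchanged by $m\mapsto-m$, so every solution is the sum of an odd one and an even one. It is enough to show that a solution of either kind with $x_1=0$ is zero.

For an odd solution we have $y=0$ and $x_0=0$. Rows $2,3,4$ give in turn $x_4=0$, $x_3=0$, $x_2=0$.

For an even solution, the first equation of~\eqref{E:y} and rows $2,4,3$ give in turn
\[
y_1=-x_0-2x_3,\qquad x_4=-2x_0,\qquad x_2=-2x_0-2x_3,\qquad y_0=4x_0+3x_3 .
\]
Row $0$ and the second equation of~\eqref{E:y} become $13x_0+7x_3=0$ and $5x_0+3x_3=0$. The determinant is~$4$, so the solution is zero.
\end{proof}

\section{A Frey curve over $\Q$}

Put $P=a^2+b^2$, $Q=ab$ and $e_i=Q/\omega_i-\omega_iP$. The curve $E:y^2=\prod_i(x-e_i)$ is
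\[
y^2=x^3-(P-2Q)x^2-(2P^2-PQ+Q^2)x+P^3-6P^2Q+5PQ^2-Q^3 .
\]
For $\{i,j,k\}=\{1,2,3\}$ we have $e_i-e_j=(\pi_i-\pi_j)f_k$. The pair $(1,-1)$ in place of $(a,b)$ gives
\[
E_0:y^2=x^3-4x^2-11x+43 .
\]
Let $\delta=1$ if $7\mid a+b$, and $\delta=-7$ otherwise. Write $E^{(\delta)}$ for the twist of $E$ by~$\delta$, viewed over~$K$.

\begin{proposition}\label{P:E}
If $4\nmid ab$, then $E^{(\delta)}[p]\simeq E_0[p]$ as $G_K$-modules.
\end{proposition}
\begin{proof}
At $\Fq\nmid14$ at most two of the $e_i$ are congruent. So $E^{(\delta)}$ is semistable there, with finite $p$-torsion.

Modulo~$4$, the pair $(P,Q)$ is $(1,2)$ if $2\parallel ab$, and $(2,-1)$ if $ab$ is odd. After $x\mapsto x+1$ in the second case, the cubic is $x^3-x^2+1$ modulo~$4$. By Lemma~\ref{L:Tate}, the conductor exponent at $\Fq_2$ is~$3$.

By~\eqref{E:pi}, $(\pi_1,\pi_2,\pi_3)/\pi_1\equiv(1,4,2)$ and $7/\pi_1^3\equiv1$ modulo~$\Fq_7$. Divide the triple $\delta(e_2-e_3,\,e_3-e_1,\,e_1-e_2)$ by the square $a^2\pi_1^2$ if $\delta=1$, and by the square $(a+b)^2\pi_1^4$ if $\delta=-7$. It reduces to $(2,4,1)$ or $-(2,1,4)$ respectively. These differ only by the exchange of $e_2$ and $e_3$. In both cases $E^{(\delta)}$ has good reduction at $\Fq_7$, namely $y^2=(x+1)(x+2)(x+4)=x^3+1$, of trace~$-4$.

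By (M), Lemma~\ref{L:three} and (L), $E^{(\delta)}[p]$ comes from a newform of level $\Fq_2^3$ with $a_{\Fq_7}\equiv-4\pmod\FP$. The same local calculations show that $E_0/K$ has conductor $\Fq_2^3$ and $a_{\Fq_7}=-4$. By Proposition~\ref{P:8}, the two newforms are equal.
\end{proof}

\begin{theorem}\label{T:E}
Suppose $4\nmid ab$. Then $7\mid a+b$. If $p\neq13$, then also $13\mid a+b$.
\end{theorem}
\begin{proof}
Since $3\mid a+b$, the curves $E$ and $E_0$ agree modulo~$3$. They have $5$ points over $\F_3$, hence trace~$8$ over $\F_{27}$. As $-7$ is not a square in $\F_{27}$ and $8\not\equiv-8\pmod p$, Proposition~\ref{P:E} forces $\delta=1$.

Let $p\ne13$. The curve $E$ has good reduction at~$13$. After translating $x$, the reduction is
\[
y^2=x^3+2(P^2-PQ+Q^2)x+7(P+2Q)(P+4Q)(P+5Q).
\]
For $E_0$ this is $y^2=x^3+x$, of trace~$-6$. The $2$-torsion of $E$ is rational over $\F_{13}$, so its trace lies in $\{\pm2,\pm6\}$. These values are distinct modulo~$p$, so the trace is $-6$ and Frobenius is $\varphi=-3\pm2\sqrt{-1}$. The endomorphism $(\varphi-1)/2$ generates $\Z[\sqrt{-1}]$. Hence $j=1728$, and the constant term above vanishes. In particular $13\nmid Q$.

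If $P\equiv-5Q$, then $(a^2-b^2)^2\equiv8Q^2$, but $8$ is not a square modulo~$13$. If $P\equiv-4Q$, then $(a+b)^2\equiv-2Q$, so $Q$ is not a square. The reduction $y^2=x^3+2^4Q^2x$ is then the quadratic twist of $y^2=x^3+x$, and has trace~$+6$. Therefore $13$ divides $P+2Q=(a+b)^2$.
\end{proof}

\section{A Frey curve over the cubic field}

By~\eqref{E:pi} we have $\omega^2f_2-f_3=(\omega^2-1)(a+b)^2$. Consider
\[
F:y^2=h(x)=x(x+\omega^2f_2)(x+f_3).
\]
Its discriminant is $16f_2^2f_3^2(a+b)^4$ times a unit. It is semistable at every $\Fq\nmid14$, and $F[p]$ is finite at every $\Fq\nmid42$. At $\Fq_3$ the valuation of the discriminant is $4$ modulo~$p$, so $F[p]$ \emph{is ramified at} $\Fq_3$.

\subsection{The case $7\nmid a+b$}
Let $F_0:y^2=h_0(x)=x(x+\omega^2)(x+1)$. It has good reduction outside~$\Fq_2$, and
\[
h_0(x+\omega)=x^3+(\omega^2+3\omega+1)x^2+2\omega(\omega+1)^2x+\omega^2(\omega+1)^2 .
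\]
Lemma~\ref{L:Tate} applies, with $\alpha_0\alpha_2-\alpha_1^2=\omega^3(\omega+1)^2$. So $F_0$ has conductor $\Fq_2^3$.

\begin{lemma}\label{L:close}
If $4\mid ab$, the $p$-adic Tate modules of $F$ and $F_0$ are isomorphic over $K_2$.
\end{lemma}
\begin{proof}
We have $f_i\equiv1-\pi_iab\pmod8$. Hence $h\equiv h_0\pmod4$, and
\[
h(\omega)/h_0(\omega)\equiv1-\omega\pi_2ab\pmod8 .
\]
Since $\omega\pi_2$ has trace~$0$, this ratio is a square in~$K_2$. Dividing $h$ by it gives a model $y^2=h_0(x)+4h_1(x)$ of $F$ over $K_2$, where $h_1$ is integral and $h_1(\omega)=0$.

The $j$-invariant of $F_0$ is integral. So over a finite extension of $K_2$, an integral substitution
\[
x=v^2X+x_0,\qquad y=v^3Y+v^2\lambda X+y_0
\]
gives a model of $F_0$ with good reduction. Here $4/v^6$ is a unit. Also $x_0$ reduces to $\omega$, the abscissa of the singular point. The same substitution in $F$ produces only the extra term $(4/v^6)h_1(v^2X+x_0)$, which reduces to~$0$. The two curves thus have the same smooth reduction. The action of $G_{K_2}$ on its points is determined by the substitution, so it is the same for both. Reduction is bijective on $p$-power torsion, and the lemma follows.
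\end{proof}

\begin{theorem}\label{T:F1}
If $4\mid ab$, then $7\mid a+b$.
\end{theorem}
\begin{proof}
Suppose $7\nmid a+b$. Modulo $\Fq_7$, both $F$ and $F_0$ are isomorphic to $y^2=x(x+4)(x+1)$. This curve has $j=1728$ and trace~$0$. Let $g_0$ be the newform of~$F_0$. By (M), (L) and Lemmas~\ref{L:close} and~\ref{L:three}, $F[p]$ comes from a newform $g$ of level dividing $\Fq_2^3\Fq_3$ with the same component at $\Fq_2$ as~$g_0$. Proposition~\ref{P:24} gives $F[p]\simeq F_0[p]$. But $F[p]$ is ramified at $\Fq_3$, and $F_0[p]$ is not.
\end{proof}

\subsection{The case of odd $ab$}

\begin{theorem}\label{T:F2}
The integer $ab$ is even.
\end{theorem}
\begin{proof}
Suppose $ab$ is odd. Then $32\mid a+b$, and $7\mid a+b$ by Theorem~\ref{T:E}. After translating $x$, the twist of $F$ by $-\pi_3$ is
\[
F':y^2=x(x+d_1)(x+d_2),\qquad d_1=f_2/\pi_2,\quad d_2=(\omega^2-1)(a+b)^2/\pi_3 .
\]
At every odd $\Fq\mid a+b$ it reduces to $y^2=x^2(x+a^2)$. We also have $d_1\equiv1\pmod8$ and $2^{10}\mid d_2$. So the substitution $x=4X$, $y=8Y+4X$ gives the reduction $Y^2+XY=X^3$ at~$\Fq_2$. Thus $F'$ is semistable, and split multiplicative at every $\Fq\mid a+b$.

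At $\Fq_2,\Fq_3,\Fq_7$ the minimal discriminant has valuations
\[
4v_2(a+b)-8,\qquad 4v_3(a+b),\qquad 12v_7(a+b)-2 .
\]
These are $-8$, $4$ and $-14$ modulo~$p$. So $F'[p]$ is ramified at these three primes and finite elsewhere. It is absolutely irreducible, since otherwise Lemma~\ref{L:red} would make $F'$ or a $p$-isogenous curve contradict~(T).

By (M) and (L), $F'[p]$ comes from a newform $g$ of level $\Fq_2\Fq_3\Fq_7$. At each of these primes, Frobenius acts on the line of inertia coinvariants by $a_\Fq(g)=\pm1$. The reduction is split, so the sign is $+1$ and $g\in\calN$. Proposition~\ref{P:237} now shows that $p\ne13$.

By Theorem~\ref{T:E}, $13\mid a+b$. So $F'$ is split multiplicative at the three primes $\Fq\mid13$, and $a_\Fq(g)\equiv14\pmod\FP$ for each. By Proposition~\ref{P:237}, $p$ divides $26$, $39$ or $52$. This is impossible.
\end{proof}

\section{A Frey abelian threefold}

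Assume in this section that $7\mid a+b$ and that $ab$ is even. By symmetry we take $b$ even. Let $X/\Q$ be the smooth projective curve
\[
X:\quad y^7=x\Bigl(\frac{x-a^7}{x+b^7}\Bigr)^2 .
\]
It is totally ramified over four points of the $x$-line, so it has genus~$6$. It has the automorphism $[\zeta]:(x,y)\mapsto(x,\zeta y)$ and the involution
\[
\iota:(x,y)\mapsto\bigl(-a^7b^7/x,\ -a^3/(by)\bigr),
\]
and $\iota[\zeta]\iota=[\zeta]^{-1}$. The ring $\Z[\zeta]$ acts on $J=\Jac(X)$. Put $A=(1+\iota)J$.

The isogeny $[\zeta]-[\zeta]^{-1}$ anticommutes with~$\iota$. So $J$ is isogenous to $A^2$ over $\Q(\zeta)$, and $\dim A=3$. The endomorphism $[\zeta]+[\zeta]^{-1}$ commutes with $\iota$ and is defined over~$K$. So $A/K$ has real multiplication by $\calO_K$. As $K$ is real, it carries a compatible system of absolutely irreducible representations $\rho_{A,\lambda}:G_K\to\GL_2(K_\lambda)$ with cyclotomic determinant, by \cite{Ribet} and Faltings' isogeny theorem.

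\begin{proposition}\label{P:A}
Let $\Fq$ be a prime of $K$ above~$q$.
\begin{enumerate}
\item If $q\nmid3c$, then $A$ has good reduction at $\Fq$. Moreover $a_{\Fq_2}(A)=2$.
\item If $q\mid3c$ and $q\ne7$, then $A$ has toric reduction at~$\Fq$. If also $q\ne3$, then $A[p]$ is finite at~$\Fq$.
\item Either $A$ or its twist by $-7$ has toric reduction at~$\Fq_7$.
\end{enumerate}
\end{proposition}
\begin{proof}
We read off the reduction of $J$ from models of $X$, as in \cite[Chapter~9]{BLR}.

(1) Here $q\ne7$. If $q\nmid ab$, the four branch points stay distinct modulo~$q$, and $X$ has good reduction. If $q\mid b$ or $q\mid a$, the equation reduces to
\[
C:\ y^7=(x-a^7)^2/x\qquad\text{or}\qquad C:\ y^7=x^3/(x+b^7)^2 .
\]
In both cases $C$ has genus~$3$. This component lies over $|x|=1$, and $\iota$ carries it to a different one over $|x|=|ab|^7$. The two genera add up to~$6$. So $J$ has good reduction $\Jac(C)^2$, with $\iota$ exchanging the factors, and the reduction of $A$ is isogenous to $\Jac(C)$.

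For $q=2$ the curve $C$ is $y^7=x+1/x$. It has $3$ points over $\F_2$ and $5$ over $\F_4$, since $y\mapsto y^7$ is bijective on these fields. Over $\F_8$ it has only its $3$ ramification points, because $x+1/x=1$ has no root there. Its Frobenius polynomial is therefore $Z^6-2Z^3+8$ over $\F_2$, and $(Z^2-2Z+8)^3$ over~$\F_8$. Hence $a_{\Fq_2}(A)=2$.

(2) Put $\varepsilon=3c^p/a^7$, $z=x/a^7-1$ and $z'=\varepsilon/z$. Then $X$ is given by
\begin{equation}\label{E:node}
(y/a)^7=\frac{1+z}{(1+z')^2},\qquad zz'=\varepsilon .
\end{equation}
On the model $zz'=\varepsilon$ of $\PP^1$, the branch points reduce to distinct smooth points, and the cover is \'etale over the node. So over $\Q_q(\zeta)$, which is unramified, $X$ has a semistable model made of two rational curves meeting in seven points. Each of these points has thickness $v_q(\varepsilon)$. Thus $J$ has toric reduction, and the valuations of its periods are multiples of $v_q(\varepsilon)$ \cite[Expos\'e~IX]{SGA}. If $q\ne3$, then $p\mid v_q(\varepsilon)$. The periods are then $p$th powers times units, so $J[p]$ is finite.

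(3) We split the cover over an annulus, as in the theory of cyclic Mumford covers~\cite{vS}. Since $v_7(\varepsilon)\ge5$, the $7$-adic annulus $|z|,|z'|<|7|^2$ is non-empty. On it the binomial series gives a $7$th root of $(1+z)/(1+z')^2$. By~\eqref{E:node}, its preimage consists of seven disjoint annuli. Each of the two complementary discs contains a totally ramified point, so has connected preimage.

Two connected pieces joined by seven annuli give six independent loops in the dual graph of the stable reduction. Hence $J$, and so $A$, has potentially toric reduction. The character group of the torus of $A$ spans a line over~$K$. The decomposition group acts on this line through the roots of unity of $K$, which are $\pm1$. As $v_{\Fq_7}(7)$ is odd, this character becomes unramified after twisting by $1$ or~$-7$.
\end{proof}

\begin{theorem}\label{T:A}
There is no solution with $7\mid a+b$ and $ab$ even.
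\end{theorem}
\begin{proof}
The divisor of $x$ on $X$ is seven times a difference of two rational points, so $J(\Q)$ has a point of order~$7$. Over $\Q(\zeta)$, the reduction of $\rho_{A,\Fq_7}$ therefore has a trivial constituent, and its determinant is trivial there. Its semisimplification factors through $\Gal(\Q(\zeta)/K)$, and so equals $1\oplus\chi_7$.

Twisting by $-7$ is tensoring with $\chi_7$ modulo~$7$, so it preserves this. It also preserves parts (1) and (2) of Proposition~\ref{P:A}, since $-7$ is a square in~$\Q_2$. We may thus assume that $A$ is semistable, and toric at~$\Fq_7$. Then $\rho_{A,\Fq_7}$ has an unramified quotient at~$\Fq_7$. By (SW), $A$ corresponds to a newform $h$ of squarefree level.

If $\rhobar_h$ were reducible, Lemma~\ref{L:red} would give $2=a_{\Fq_2}(A)\equiv9\pmod p$, whereas $p\ne7$. So (L) gives a newform $g$ of level dividing $\Fq_3\Fq_7$ with $a_{\Fq_2}(g)\equiv2\pmod\FP$. By Proposition~\ref{P:37}, $p$ divides $3$ or~$6$. This is impossible.
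\end{proof}

\section{Proof of Theorem~\ref{T:main}}

By Section~\ref{S:rks}, it suffices to rule out a non-trivial primitive solution $(a,b,c)$ with prime exponent $p\ge5$, $p\ne7$. Theorems~\ref{T:E} and~\ref{T:F1} show that $7\mid a+b$. Theorem~\ref{T:F2} shows that $ab$ is even. This contradicts Theorem~\ref{T:A}. \qed

\begin{table}[h]
\begin{tabular}{|c|c|c|}
\hline
 & $7\nmid a+b$ & $7\mid a+b$\\ \hline
$2\nmid ab$ & $E$ at level $\Fq_2^3$ & $E$, then $F'$ at level $\Fq_2\Fq_3\Fq_7$\\ \hline
$2\parallel ab$ & $E$ at level $\Fq_2^3$ & $A$ at level $\Fq_3\Fq_7$\\ \hline
$4\mid ab$ & $F$ at level $\Fq_2^3\Fq_3$ & $A$ at level $\Fq_3\Fq_7$\\ \hline
\end{tabular}
\caption{The Frey variety used in each case}
\end{table}

\end{document}
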